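\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem{remark}{Remark}

\title{The fate of Cauchy-compact $2+1$ spacetimes\\ filled with a gas of massive particles}
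\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A massive particle in a flat 3-dimensional spacetime is a conical singularity along a timelike line. We replace finitely many particles by a smooth collisionless gas, governed by the Einstein--Vlasov system, and determine which Cauchy-compact, Cauchy-maximal spacetimes live forever. They are exactly those which contain a Cauchy-surface of non-negative mean curvature and whose total mass $m$ is at least $2\pi\chi$, where $\chi$ is the Euler characteristic of space. Such a spacetime is future causally geodesically complete, its future is foliated by convex surfaces of constant extrinsic curvature, and its volume up to time $t$ is $(m-2\pi\chi)t^3/3+o(t^3)$. Every spherical universe of mass less than $4\pi$ has a finite lifetime. No symmetry and no smallness are assumed.
\end{abstract}

\tableofcontents

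\section{Introduction}

\subsection{Context and main result}

Our spacetimes $(M,g)$ are smooth, connected, oriented and time-oriented, of signature $(-,+,+)$. They are globally hyperbolic and \emph{Cauchy-compact}: their Cauchy-surfaces are closed, of Euler characteristic $\chi$. Cauchy-surfaces are always taken smooth and spacelike. We write $n$ for the future unit normal of such a surface, $B=\nabla n$ for its shape operator and $H=\tr B$ for its mean curvature, so that $H>0$ means expansion. The surface is \emph{convex} if $B\geq0$. It is a \emph{K-surface of radius $\tau$} if $B>0$ and $\det B$ is the constant $\tau^{-2}$. The Lorentzian distance from a point or a set to another is denoted by $\dist$.

\subsubsection*{Mess Theorem and singular lines}

In dimension 3, vacuum spacetimes are flat. Mess \cite{Mess} proved that a Cauchy-maximal one with $\chi<0$ is, up to time reversal, the quotient of a future complete convex domain of Minkowski space, and that none has $\chi>0$. The former are foliated by surfaces of constant mean curvature \cite{AMT} and by K-surfaces \cite{BBZ}.

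Matter enters this theory through singular lines. A particle of mass $2\pi-\alpha$ is a timelike line of cone angle $\alpha$. Bonsante and Seppi \cite{BS} extended the parametrization of Mess to spacetimes with particles which contain a uniformly convex Cauchy-surface; their total mass is then larger than $2\pi\chi$. Chen and Tamburelli \cite{CT} constructed foliations of convex spacetimes with angles less than $\pi$. Brunswic \cite{Br} extended the parametrization to extreme BTZ lines, which play the role of the angle $0$.

All these spacetimes have constant curvature off finitely many lines, and they depend on finitely many parameters. When matter is spread continuously, there is no developing map and no holonomy, and the curvature might blow up in finite time. We ask what becomes of the global picture in that case.

\subsubsection*{A gas of particles}

Let $UM$ be the bundle of future unit timelike vectors. Its fibers are hyperbolic planes, with area element $\dd p$.

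\begin{defi}
A \emph{Vlasov spacetime} is a spacetime $M$ together with a smooth function $f\geq0$ on $UM$, invariant under the geodesic flow and compactly supported above each compact subset of $M$, such that
\[
\Ric-\tfrac12\Scal\, g=T,\qquad T_x=\int_{U_xM}f(p)\,p^\flat\otimes p^\flat\dd p .
\]
It is \emph{eternal} if $\dist(\Sigma,\cdot)$ is unbounded on the future of one, hence of any, Cauchy-surface $\Sigma$.
\end{defi}

The geodesics in the support of $f$ are the \emph{particles}. Above a Cauchy-surface $S$ write $p=\nu n+v$, with $v\in TS$ and $\nu=\sqrt{1+|v|^2}$. By Liouville's Theorem, $f\dd v\dd A$ defines a measure $\mu$ on the set of particles which does not depend on $S$. Its total mass $m$ is the \emph{mass} of $M$. The units are those in which the mass of a point particle is its angle defect.

\subsubsection*{Main result and earlier work}

\begin{theo}\label{theo:main}
Let $M$ be a Cauchy-maximal Vlasov spacetime of mass $m>0$. The following are equivalent:
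\begin{enumerate}
\item[(i)] $M$ is eternal;
\item[(ii)] all timelike and lightlike geodesics of $M$ are future complete;
\item[(iii)] $m\geq2\pi\chi$ and $M$ contains a Cauchy-surface with $H\geq0$;
\item[(iv)] $m\geq2\pi\chi$ and $M$ contains a K-surface.
\end{enumerate}
\end{theo}

The condition $m\geq2\pi\chi$ is void unless space is a sphere. In terms of the Cauchy problem, we obtain the following.

\begin{cor}\label{cor:main}
Consider smooth non-vacuum initial data for the Einstein--Vlasov system on a closed oriented surface $\Sigma$, with compactly supported distribution function.
\begin{enumerate}
\item[(a)] Assume $H\geq0$, and $m\geq4\pi$ if $\Sigma$ is a sphere. Then the maximal development is future causally geodesically complete, and the past timelike curves issued from $\Sigma$ have bounded length.
\item[(b)] Assume $\Sigma$ is a sphere and $m<4\pi$. Then the timelike curves of the maximal development have bounded length.
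\end{enumerate}
\end{cor}

The closest earlier results are due to Fajman \cite{F1,F2}. He constructed future complete homogeneous solutions in every genus and proved future completeness for small perturbations of model solutions. The role of the mass on the sphere is already visible in his work. Part (a) holds for data of any size.

Part (b) is a $2+1$ form of the closed universe recollapse conjecture \cite{BGT}, in its finite lifetime formulation, with the exact critical mass. In dimension $3+1$, results of this kind are known under symmetry assumptions \cite{LW,Bu}. For rigidity results on 3-dimensional cosmological spacetimes in which completeness is a hypothesis, see \cite{GLO}.

One feature of Mess Theorem is left open. We do not know whether $m\geq2\pi\chi$ alone implies that $M$ or its time reverse is eternal. By Theorem~\ref{theo:main}, this holds if and only if $M$ has a Cauchy-surface on which $H$ does not change sign. Note also that we use the boundedness of $f$, so that point particles are not a special case of our results.

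\subsubsection*{Strategy of the proof}

In dimension 3 the tidal forces are the pressures, and those of a gas are non-negative. The distance to a convex Cauchy-surface is therefore a convex function on its past. In section~\ref{sec:past} we deduce that the momenta of the particles are bounded there by a constant depending only on the initial data. Bounds on all derivatives follow.

The problem is thus to produce convex surfaces arbitrarily far in the future. In section~\ref{sec:K} we use K-surfaces, as suggested in the vacuum case by Barbot, B\'eguin and Zeghib \cite{BBZ}. The Gauss--Bonnet formula bounds $\det B$ from below, and an estimate special to surfaces bounds $B$ from above. This gives a compactness statement and the following Theorem.

\begin{theo}\label{theo:K}
Let $M$ be a Cauchy-maximal Vlasov spacetime with $m>0$ and $m\geq2\pi\chi$ which contains a K-surface. The radii of its K-surfaces form an interval $]\tau_-,+\infty[$, and there is exactly one K-surface $S_\tau$ of each radius. For every $\tau_0>\tau_-$, the surfaces $(S_\tau)_{\tau\geq\tau_0}$ smoothly foliate $J^+(S_{\tau_0})$. In this region the momenta of the particles and the curvature tensor are bounded in orthonormal frames adapted to the leaves. Moreover, $M$ is future causally geodesically complete.
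\end{theo}

The same compactness statement shows that the existence of a K-surface is an open and closed condition on initial data with $m>0$ and $m\geq2\pi\chi$. In section~\ref{sec:proof} we join any such data with $H\geq0$ to totally umbilical data, and this proves (iii)$\Rightarrow$(iv).

The converse direction is the object of section~\ref{sec:eternal}. We estimate in two ways the total mean curvature of the level sets of a Busemann function, and find that the gas must lose all its kinetic energy.

\begin{theo}\label{theo:volume}
Let $M$ be an eternal Vlasov spacetime, $\Sigma$ a Cauchy-surface and $d=\dist(\Sigma,\cdot)$. Then $M$ is future timelike geodesically complete, $m\geq2\pi\chi$, and
\[
\lim_{t\to+\infty}\frac{3}{t^3}\Vol\{x\in I^+(\Sigma)\mid d(x)\leq t\}=m-2\pi\chi .
\]
For $\mu$-almost every particle $\gamma$, parametrized by proper time, $d(\gamma(s))/s\to1$ as $s\to+\infty$.
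\end{theo}

The limit is the one given by the Friedmann equation for homogeneous dust. The use of the Gauss--Bonnet formula to average $2+1$ cosmologies appears in \cite{BB}.

\subsection{Preliminaries}

\subsubsection*{Curvature identities}

In dimension 3 the curvature tensor is a linear function of $T$. For an orthonormal frame $(e_0,e_1,e_2)$ with $e_0$ timelike,
\begin{equation}\label{eq:tidal}
\la R(e_1,e_0)e_0,e_1\ra=T(e_2,e_2)\geq0 .
\end{equation}
On a Cauchy-surface $S$ of intrinsic curvature $K$, set $\rho=T(n,n)$ and $J=T(n,\cdot)_{|TS}$. The Gauss and Codazzi equations are the \emph{constraints}
\begin{equation}\label{eq:constraints}
K+\det B=\rho=\int f\nu\dd v,\qquad \Div B-\mathrm dH=J=-\int f\,v^\flat\dd v .
\end{equation}
In particular $|J|\leq\rho$. Since $\dd p=\dd v/\nu$, the Gauss--Bonnet formula and \eqref{eq:tidal} give
\begin{equation}\label{eq:GB}
\int_S\det B=\int\nu\dd\mu-2\pi\chi,\qquad \int_S\Ric(n,n)=\int\Big(\nu-\frac1\nu\Big)\dd\mu .
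\end{equation}
If $S$ moves with velocity $Nn$, then with $R_n=R(\cdot,n)n\geq0$ we have
\begin{equation}\label{eq:variation}
\dot B=\Hess N-N(B^2+R_n),
\end{equation}
and consequently
\begin{equation}\label{eq:variation2}
\frac{\mathrm d}{\mathrm dt}\Area(S)=\int_SNH,\qquad
\frac{\mathrm d}{\mathrm dt}\int_SH=\int_SN\big(2\det B-\Ric(n,n)\big).
\end{equation}

\subsubsection*{The Cauchy problem}

\emph{Initial data} on a closed connected oriented surface $\Sigma$ are a smooth triple $\D=(g_0,B_0,f_0)$ satisfying \eqref{eq:constraints}, where $f_0\geq0$ is compactly supported in $T\Sigma$. Convergence of data means $C^\infty$ convergence, with the supports in a fixed compact set. We use the following classical facts; see \cite{CB,Ri,F3} for the first two.

\begin{itemize}
\item \emph{Maximal development.} All data $\D$ have a globally hyperbolic development into which every other one embeds. Solutions are locally unique up to isometry on each side of the initial surface. A Vlasov spacetime is \emph{Cauchy-maximal} if it is the maximal development of one, hence of each, of its Cauchy-surfaces.
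\item \emph{Cauchy stability.} Let $\D_j\to\D$, with maximal developments $M_j$ and $M$. A compact region of $M$ bounded by two Cauchy-surfaces and containing $\Sigma$ embeds into $M_j$ for large $j$, by maps equal to the identity on $\Sigma$, in such a way that the metrics and the distribution functions converge smoothly.
\item A closed connected embedded spacelike surface in a Cauchy-compact spacetime is a Cauchy-surface \cite{BILY}; see also \cite[section 2.3]{Br}.
\item \emph{Hawking's Theorem} \cite[Chapter 14]{ON}. If $\Ric\geq0$ on timelike vectors and a compact Cauchy-surface has $H<0$ (resp. $H>0$), then the future (resp. past) timelike curves issued from it have bounded length.
\end{itemize}

\subsubsection*{Comparison}

A \emph{lower support} of a function at $x$ is a smooth function near $x$ which lies below it and agrees with it at $x$.

\begin{lem}\label{lem:comparison}
Let $M$ be a Vlasov spacetime.
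\begin{enumerate}
\item[(a)] If $S$ is a convex Cauchy-surface, then $\dist(\cdot,S)$ is convex along every geodesic of $I^-(S)$.
\item[(b)] The functions $\frac12\dist(\cdot,z)^2$ on $I^-(z)$ and $\frac12\dist(z,\cdot)^2$ on $I^+(z)$ have at every point a lower support with $\Hess\geq-g$ at that point.
\item[(c)] Let $S,S'$ be Cauchy-surfaces with $\ell=\dist(S,S')>0$. Compare their shape operators $B,B'$ by parallel transport along a geodesic of length $\ell$ from $S$ to $S'$. Then $B'\leq1/\ell$. If $S$ is convex, then $B'\leq B(1+\ell B)^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma:[0,\ell]\to M$ be a unit speed geodesic realizing the distance under consideration. Take a variation of $\gamma$ whose field has normal component $W$. Assume that each endpoint moves either along a geodesic or in a surface orthogonal to $\gamma$. By \eqref{eq:tidal}, the second variation of the length $L$ satisfies
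\[
L''\geq-\int_0^\ell|W'|^2+\la B'W(\ell),W(\ell)\ra-\la BW(0),W(0)\ra .
\]
Here $B$ and $B'$ are the shape operators of the initial and final surfaces, and an endpoint moving along a geodesic contributes no term.

For (a), take $W$ parallel. Along any geodesic, the distance then has at each point a lower support with $L''\geq0$. Being continuous, it is convex.

For (b), let the free endpoint move with velocity $X$, and take the variation field which is affine in a parallel frame and vanishes at $z$. Then $(L^2/2)''\geq\la X,\gamma'\ra^2-|X^\perp|^2=-\la X,X\ra$.

For (c), we have $L''\leq0$. Take $W(s)=sW_0$ and then $W(s)=(1+sB)W_0$, with $W_0$ parallel.
\end{proof}

\section{The past of a convex Cauchy-surface}\label{sec:past}

We fix converging data $\D_j\to\D$ on $\Sigma$, with maximal developments $M_j$ and $M$. The sequence may be constant. We consider convex Cauchy-surfaces $S_j\subset I^+(\Sigma)$ in $M_j$. The letters $C$ and $c$ denote positive constants which depend neither on $j$, taken large, nor on the choice of $S_j$, and ``bounded'' has the same meaning. We drop the index $j$ and write
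\[
D=\dist(\cdot,S),\qquad \Omega=J^+(\Sigma)\cap J^-(S).
\]
For $x\in\Omega\setminus S$, choose a longest geodesic from $x$ to $S$ and let $w(x)$ be its initial unit tangent vector. For $x\in S$, let $w(x)=n$. By the first variation formula, $D$ has at $x$ a lower support with differential $\la w(x),\cdot\ra$.

\subsection{Bound on momenta}

The \emph{initial energy} of a future causal geodesic $\gamma$ is the value $E$ of $-\la\gamma',n\ra$ at the point where it crosses $\Sigma$.

\begin{prop}\label{prop:momenta}
We have $\max_\Sigma D-\min_\Sigma D\leq C$. If $\gamma$ is a future causal geodesic of initial energy $E$, then as long as $\gamma$ is in $\Omega$ the function $D\circ\gamma$ is $CE$-Lipschitz and
\begin{equation}\label{eq:momenta}
-\la\gamma',w\ra\leq CE .
\end{equation}
\end{prop}

\begin{proof}
By Cauchy stability, there is $a>0$ such that Gaussian coordinates give collars $\Sigma\times[-4a,0]\subset M_j$ on which the metrics converge smoothly. Set $U=\max_\Sigma D+4a-D$. This function is non-negative on the collar. It is concave along the geodesics of $I^-(S)$ by Lemma~\ref{lem:comparison}, and it increases along future causal curves. Moreover $U\leq4a$ on the normal segment below a maximum point of $D_{|\Sigma}$.

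Let $Q=\Sigma\times[-3a,-a]$. If $y,y'\in Q$ are at coordinate distance less than $c$, then $y'$ is the midpoint of a geodesic segment of the collar starting at $y$. Concavity and $U\geq0$ give $U(y)\leq2U(y')$. Any two points of $Q$ are joined by a bounded number of such steps, so $U\leq C$ on $Q$.

By homogeneity we may assume $E=1$. Then $\gamma$ spends an affine time at least $c$ in $Q$, and at most $C$ in the collar. The function $U\circ\gamma$ is concave and increasing, so its slope lies in $[0,C]$ from the time $\gamma$ leaves $Q$ until it reaches $S$. This is the Lipschitz bound. Applied to the normal geodesics, it gives $U\leq C$ on $\Sigma$. Finally, the lower support gives
\[
D(\gamma(s-r))\geq D(\gamma(s))-r\la w,\gamma'(s)\ra+o(r)\qquad(r\to0^+),
\]
and \eqref{eq:momenta} follows.
\end{proof}

\subsection{Bounds on derivatives}

We now add the hypothesis
\begin{equation}\label{eq:hyp}
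c\leq\min_\Sigma D\leq C ,
\end{equation}
on whose constants the later ones may depend. By Proposition~\ref{prop:momenta}, $D$ is bounded on $\Omega$, and so are the lengths of the causal curves of $\Omega$.

Let $\F$ be the bundle over $\Omega$ of direct orthonormal frames $(e_0,e_1,e_2)$ with $e_0$ future timelike. It is parallelized by six \emph{standard fields}: the horizontal lifts $E_0,E_1,E_2$ of the vectors of the frame, the generator $V_0$ of the rotations of $(e_1,e_2)$, and the generators $V_1,V_2$ of the boosts of $(e_0,e_1)$ and $(e_0,e_2)$. Their brackets are combinations of standard fields whose coefficients are constant or linear in the components of $T$.

\begin{defi}
A set of frames is \emph{bounded} if $-\la e_0,w\ra$ is bounded on it. A function on $\F$ is \emph{tame} if it and each of its iterated derivatives along standard fields are bounded on every bounded set of frames. A tensor is tame if its components are.
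\end{defi}

The next Lemma rests on the fact that the derivatives of a geodesic flow are governed by the curvature alone, as exploited in \cite{RR,Ta}.

\begin{lem}\label{lem:tame}
Let $F=F_j$ be smooth functions on $UM_j$, invariant under the geodesic flow, whose restrictions above $\Sigma$ converge smoothly with supports in a fixed compact set. Then $F(e_0)$ and the moments $\int F(p)\,p^{\otimes i}\dd p$ are tame. In particular $f$, $T$ and the curvature tensor are tame.
\end{lem}

\begin{proof}
View $F$ as a function on $\F$. It is bounded, it satisfies $E_0F=0$, and by \eqref{eq:momenta} its support is a bounded set of frames.

A component of a moment at the frame $e$ is an integral over $q\in\mathbb H^2$ of $F(e\Lambda_q)$ times a polynomial in $q$, where $\Lambda_q$ is the boost sending $(1,0,0)$ to $q$. If $e$ stays in a bounded set, only a bounded set of $q$ contributes. Right translation by $\Lambda_q$ sends standard fields to combinations of standard fields with constant coefficients. Hence bounds on the derivatives of $F$ of order at most $r$ give bounds on those of its moments, on bounded sets of frames.

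Assume that the derivatives of $f$ of order less than $r$ are bounded, so that the same holds for $T$ on bounded sets. Let $F^{(r)}$ be the list of the derivatives of $F$ of order at most $r$. When $E_0$ is commuted with $r$ standard fields, $T$ is differentiated at most $r-1$ times. Thus $|E_0F^{(r)}|\leq C|F^{(r)}|$. Above $\Sigma$, $F^{(r)}$ is bounded by Cauchy stability. The orbits of $E_0$ go back to $\Sigma$ in bounded time, so Gr\"onwall's Lemma bounds $F^{(r)}$. This applies in particular to $F=f$, and we conclude by induction on $r$.
\end{proof}

The field $w$ need not be continuous. To build coordinates we replace it by the current of an auxiliary gas which does not gravitate. We fix a finite atlas of $\Sigma$ by relatively compact charts.

\begin{prop}\label{prop:coordinates}
There is a tame future vector field $Y$ with $\la Y,Y\ra\leq-c$ on $\Omega$. Its flow identifies $\Omega$ with $\{(y,t)\in\Sigma\times\mathbb R\mid0\leq t\leq u(y)\}$, where $u$ is smooth and $c\leq u\leq C$. In these coordinates $g$, $g^{-1}$ and $f$ are bounded together with each of their derivatives, and $w$ and the momenta of the particles have bounded components.
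\end{prop}

\begin{proof}
Fix a smooth compactly supported non-negative function on $T\Sigma$ equal to $1$ on the zero section. Extend it to a function $F$ invariant under the geodesic flow, and set $Y=\int F(p)\,p\dd p$. Then $\Div Y=0$, and $Y$ is tame by Lemma~\ref{lem:tame}. Every $x\in\Omega$ lies on a geodesic normal to $\Sigma$, so $F=1$ at some point of $U_xM$. The derivatives of $F$ being bounded, $F\geq1/2$ on a disc of radius $c$ around that point. Hence $\la Y,Y\ra\leq-c$.

Each flow line crosses $\Omega$ from $\Sigma$ to $S$, in a time $u$. Its length is bounded, so $u\leq C$. The lower supports show that $D$ decreases along it at rate at most $\sup|\la w,Y\ra|\leq C$. Hence $u\geq c$ by \eqref{eq:hyp}.

Over a chart of $\Sigma$, take smoothly converging frames with $e_0=n$. Extend them by parallel transport along the flow lines to frames $e(y,t)$. Since $Y$ is tame and uniformly timelike,
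\[
|\partial_t\la e_0,Y\ra|=|\la e_0,\nabla_YY\ra|\leq C|\la e_0,Y\ra| ,
\]
so these frames form a bounded set. Write $\partial_\alpha e=\sum_A\xi_\alpha^AZ_A$, where the $Z_A$ are the standard fields and $\partial_\alpha$ is a coordinate field. We have $\partial_te=\widehat Y:=\sum_aY^aE_a$, hence
\[
\sum_A(\partial_t\xi_\alpha^A)Z_A=-\sum_A\xi_\alpha^A\,[\widehat Y,Z_A] .
\]
This is a linear differential system whose coefficients are tame functions composed with $e$. A coordinate derivative of order $r$ of such a composition involves only derivatives of $\xi$ of order less than $r$. By Gr\"onwall's Lemma and induction on $r$, all coordinate derivatives of $\xi$, and of any tame function composed with $e$, are bounded.

The horizontal components $(\xi^a_\alpha)$ form the matrix of the coordinate basis in the frame $e$. Its determinant is bounded away from $0$ at $t=0$, and it does not depend on $t$ because $\Div Y=0$. Its inverse is thus also bounded with all derivatives, and the Proposition follows.
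\end{proof}

\section{K-surfaces}\label{sec:K}

We first record the properties of K-surfaces which follow from the maximum principle. We then prove a compactness result, Proposition~\ref{prop:compact}, and deduce Theorem~\ref{theo:K}.

\subsection{Uniqueness and deformation}

\begin{lem}\label{lem:K}
Let $S$ be a K-surface of radius $\tau$ in a Vlasov spacetime.
\begin{enumerate}
\item[(a)] It is the only K-surface of radius $\tau$, and $\dist(\Sigma,S)\leq\tau$ for every Cauchy-surface $\Sigma$.
\item[(b)] A neighborhood of $S$ is smoothly foliated by K-surfaces, whose radius increases toward the future with non-zero derivative. Every metric close enough to $g$ near $S$ has a closed spacelike surface close to $S$ with $B>0$ and $\det B=\tau^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The distance bound follows from the inequality $B'\leq1/\ell$ of Lemma~\ref{lem:comparison}. Given two distinct K-surfaces, one of them meets the chronological future of the other. Lemma~\ref{lem:comparison} then gives $\det B'\leq\det B/\det(1+\ell B)<\det B$, so their radii differ.

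(b) By \eqref{eq:variation}, the linearization of $\log\det B$ on normal graphs over $S$ is
\[
N\longmapsto\tr(B^{-1}\Hess N)-\big(H+\tr(B^{-1}R_n)\big)N .
\]
This operator is elliptic and its coefficient of order zero is negative. It is therefore an isomorphism $C^{2,\alpha}\to C^{0,\alpha}$, and the preimage of a negative constant is positive. The implicit function theorem and elliptic regularity give the result.
\end{proof}

\subsection{Curvature estimate and compactness}

In this subsection we keep the setting of section~\ref{sec:past}, including \eqref{eq:hyp}. We assume in addition that the $S_j$ are K-surfaces, with $\det B=k=k_j$, that the $\D_j$ have mass at least $2\pi\chi$, and that $\D$ has positive mass.

\begin{lem}\label{lem:k}
The differential of $u$ is bounded, the metric induced on $S$ is uniformly equivalent to a fixed metric on $\Sigma$, and $c\leq k\leq C$.
\end{lem}

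\begin{proof}
The form $\mathrm dt-\mathrm du$ is proportional to $n^\flat=w^\flat$, which has bounded components and satisfies $|\la n,\partial_t\ra|\geq c$. This bounds $\mathrm du$. The metric $g$ is uniformly positive on $w^\perp$, which gives the second claim. The bound $k\leq C$ follows from \eqref{eq:hyp} and Lemma~\ref{lem:K}.

By \eqref{eq:GB} and $m\geq2\pi\chi$,
\[
k\Area(S)\geq\int(\nu-1)\dd\mu .
\]
The particles which cross $S$ with $|v|\leq r$ have mass at most $\pi r^2\Area(S)\sup f\leq Cr^2$. Since $m\geq c$, this is less than $m/2$ for a fixed small $r$. The integral is then at least $\frac m2(\sqrt{1+r^2}-1)$, so $k\geq c$.
\end{proof}

The next estimate belongs to the two-dimensional theory of Monge--Amp\`ere equations initiated by Heinz \cite{He}; see \cite{La,Sc} for geometric versions. Unlike the estimate of \cite{Ge}, it does not require a strictly convex function on the ambient space. The idea of a test function involving a principal direction is taken from Chen, Han and Ou \cite{CHO}.

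\begin{prop}\label{prop:C2}
The principal curvatures of $S$ lie between $c$ and $C$.
\end{prop}

\begin{proof}
Let $\kappa_1\geq\kappa_2$ be the principal curvatures. By Lemma~\ref{lem:k} it suffices to bound $\kappa_1$. Assume that $\max\kappa_1\to+\infty$ along a subsequence. Set
\[
h=\log\kappa_1,\qquad\psi=\la Y,e_1\ra,\qquad\Phi=h+A\psi ,
\]
where $e_1$ is a unit eigenvector for $\kappa_1$ and $A\geq1$ will be chosen later, independently of $j$. Maximize $\Phi$ over all points of $S$ and all choices of $e_1$. Since $\psi$ is bounded, $\eps:=1/\kappa_1$ tends to $0$ at the maximum point $x$. In particular $x$ is not umbilical, and $e_1$ extends near $x$ to a smooth principal frame $(n,e_1,e_2)$. We evaluate tame functions on this frame, which is bounded because $n=w$.

\smallskip
\emph{Step 1: structure equations.} Let $\omega_i=\la\nabla_{e_i}e_1,e_2\ra$. The Codazzi equations and the expression of the intrinsic curvature are
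\begin{gather*}
e_2\kappa_1=(\kappa_1-\kappa_2)\omega_1+r_1,\qquad e_1\kappa_2=(\kappa_1-\kappa_2)\omega_2+r_2,\\
K=e_2\omega_1-e_1\omega_2-\omega_1^2-\omega_2^2 ,
\end{gather*}
where $r_1,r_2$ are components of the curvature tensor, hence tame. Put
\[
X_1=\eps e_1,\quad X_2=e_2,\quad h_i=X_ih,\quad h_{il}=X_iX_lh,\quad q=(1-k\eps^2)^{-1}.
\]
We have $\kappa_2=k\eps$ and $X_i\eps=-\eps h_i$, so the Codazzi equations become
\begin{equation}\label{eq:omega}
\omega_1=q(h_2-\eps r_1),\qquad\omega_2=-\eps q(kh_1+r_2).
\end{equation}
Along $e_i$, the principal frame moves in $\F$ with velocity $E_i+\kappa_iV_i+\omega_iV_0$. For a tame function $\varphi$ we thus have
\begin{equation}\label{eq:X}
\begin{aligned}
X_1\varphi&=V_1\varphi+\eps(E_1\varphi+\omega_1V_0\varphi),\\
X_2\varphi&=E_2\varphi+k\eps V_2\varphi+\omega_2V_0\varphi .
\end{aligned}
\end{equation}
Write $Z_1=V_1$ and $Z_2=E_2$. By \eqref{eq:omega} and \eqref{eq:X}, $X_i\varphi-Z_i\varphi$ is $\eps$ times an affine function of $(h_1,h_2)$, whose coefficients are polynomials in $\eps,q,k$ and tame functions.

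\smallskip
\emph{Step 2: the maximum point.} From now on everything is evaluated at $x$. The symbol $o(1)$ refers to $j\to\infty$ with $A$ fixed, and $c,C$ do not depend on $A$. The equations $X_i\Phi=0$ read $h_i=-AZ_i\psi+o(1)(1+|h_1|+|h_2|)$. Hence $h_i=-AZ_i\psi+o(1)$. Since $Z_1\psi=\la Y,n\ra$, we get for large $j$
\begin{equation}\label{eq:h1}
cA\leq|h_1|\leq CA,\qquad|h_2|\leq CA .
\end{equation}
Let $h''$ and $\Phi''$ be the matrices $(h_{il})$ and $(\Phi_{il})=(X_iX_l\Phi)$. The latter is symmetric and non-positive, so $k\Phi_{11}+\Phi_{22}\leq-c|\Phi''|$. Differentiating \eqref{eq:X} gives
\[
\Phi_{il}=h_{il}+AZ_iZ_l\psi+o(1)(1+|h''|).
\]
Therefore $|h''|\leq2|\Phi''|+CA$ for large $j$, and
\begin{equation}\label{eq:max}
kh_{11}+h_{22}\leq-c|\Phi''|+CA+o(1)(1+|\Phi''|).
\end{equation}

\smallskip
\emph{Step 3: the Gauss equation.} By \eqref{eq:omega} and \eqref{eq:X}, up to errors $o(1)(1+|h''|)$,
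\[
e_2\omega_1=h_{22},\qquad-e_1\omega_2=-\eps^{-1}X_1\omega_2=kh_{11}-h_1(kh_1+r_2)+V_1r_2 .
\]
Since $K=\rho-k\geq-C$, we obtain
\[
kh_1^2\leq kh_{11}+h_{22}+C(1+|h_1|)+o(1)(1+|h''|).
\]
Insert \eqref{eq:h1} and \eqref{eq:max}. For large $j$ the term $-c|\Phi''|$ absorbs $o(1)|\Phi''|$, and there remains $cA^2\leq CA+o(1)$. This is false if $A$ was chosen large enough.
\end{proof}

\begin{prop}\label{prop:compact}
Along a subsequence, the radii of the $S_j$ converge to some $\tau\in\,]0,+\infty[$, and $M$ contains a K-surface of radius $\tau$.
\end{prop}

\begin{proof}
The first claim follows from Lemma~\ref{lem:k}. In the coordinates of Proposition~\ref{prop:coordinates}, the second fundamental form of $S$ is
\[
|\la n,\partial_t\ra|\,\big(\partial^2u+\Gamma(y,u,\partial u)\big),
\]
where $\Gamma$ is a polynomial in $\partial u$ whose coefficients are Christoffel symbols. So $u$ solves an equation
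\[
\det\big(\partial^2u+\Gamma(y,u,\partial u)\big)=k\,G(y,u,\partial u),
\]
and each derivative of $\Gamma$ and $G$ is bounded along the solution. By Lemma~\ref{lem:k} and Proposition~\ref{prop:C2}, $\partial^2u$ is bounded and the equation is uniformly elliptic. Each first derivative of $u$ thus solves a linear uniformly elliptic equation in two variables, without lower order terms and with bounded right-hand side. Bounded solutions of such equations satisfy interior $C^{1,\alpha}$ estimates \cite[Theorem 12.4]{GT}. Hence $u$ is bounded in $C^{2,\alpha}$, and then in every $C^r$ by the Schauder estimates.

Use $t/u(y)$ as a coordinate to identify $\Omega$ with $\Sigma\times[0,1]$. By Proposition~\ref{prop:coordinates}, a subsequence of $(g_j,f_j)$ converges smoothly up to the boundary to a solution $(g_\infty,f_\infty)$ of the Einstein--Vlasov system. The lower boundary carries the data $\D$. The upper boundary is spacelike, with $B>0$ and $\det B=\tau^{-2}$.

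We check the causality of the limit, using a fixed Riemannian norm $\|\cdot\|$ on $\Sigma\times[0,1]$. The vectors $w_j$ are unit for $g_j$ and have bounded components. So for one large $j$ we have $g_j(w_j,X)\leq-c\|X\|$ for all $X$ which are future causal for $g_\infty$. The lower supports then show that $D_j$ decreases at rate at least $c\|\gamma'\|$ along every future causal curve $\gamma$ of $g_\infty$. These curves have bounded Riemannian length, so the inextendible ones run from the lower boundary to the upper one.

Attach to the lower boundary the past of $\Sigma$ in $M$, and to the upper boundary the future half of a development of the data induced there. By local uniqueness the result is a smooth solution, and by the previous paragraph $\Sigma$ is a Cauchy-surface of it. It therefore embeds into $M$, and the image of $\Sigma\times\{1\}$ is the required K-surface.
\end{proof}

\subsection{Proof of Theorem \ref{theo:K}}

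\begin{proof}
By Lemma~\ref{lem:K}, the set $I$ of radii is open and each $\tau\in I$ determines a unique surface $S_\tau$. Let $]\tau_-,\tau_+[$ be a component of $I$. On this interval $S_\tau$ depends smoothly on $\tau$ and moves toward the future with positive normal velocity. Set $D_\tau=\dist(\cdot,S_\tau)$.

Fix $\tau_0$ in the interval and view $M$ as the maximal development of $\Sigma=S_{\tau_0}$. For $\tau>\tau_0$, the number $\min_\Sigma D_\tau$ is positive and increases with $\tau$. If it stayed bounded as $\tau\to\tau_+$, Proposition~\ref{prop:compact} with constant data would give $\tau_+\in I$, which is absurd. So
\begin{equation}\label{eq:infinity}
\min_{S_{\tau_0}}D_\tau\longrightarrow+\infty\qquad(\tau\to\tau_+).
\end{equation}
By Lemma~\ref{lem:K}, $\tau_+=+\infty$. In particular $I$ is connected.

Let $\gamma$ be an inextendible future causal geodesic with $\gamma(0)\in\Sigma$ and initial energy $E$. It meets each $S_\tau$ with $\tau>\tau_0$. By Proposition~\ref{prop:momenta}, it does so at a parameter at least $\min_\Sigma D_\tau/(CE)$, where $C$ does not depend on $\tau$. By \eqref{eq:infinity}, $\gamma$ is future complete, and each of its points lies in the past of some $S_\tau$. Hence the leaves cover $J^+(\Sigma)$.

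Finally, \eqref{eq:momenta} applied on $S_\tau$ gives $\nu\leq C$ for all particles and all $\tau\geq\tau_0$. Since $f$ is bounded, so are the components of $T$ and of the curvature tensor.
\end{proof}

We also need to follow the foliation backward to a prescribed distance from a given surface.

\begin{cor}\label{cor:leaf}
Under the hypotheses of Theorem~\ref{theo:K}, for every Cauchy-surface $\Sigma$ there is a K-surface $S\subset I^+(\Sigma)$ with $\min_\Sigma\dist(\cdot,S)=1$.
\end{cor}

\begin{proof}
The function $\tau\mapsto\min_\Sigma D_\tau$ is continuous and non-decreasing, and $S_\tau\subset I^+(\Sigma)$ where it is positive. It tends to $+\infty$ by \eqref{eq:infinity}, because $\Sigma$ lies in the past of some leaf. If it were always larger than $1$, then \eqref{eq:hyp} would hold as $\tau\to\tau_-$, and Proposition~\ref{prop:compact} would give $\tau_-\in I$.
\end{proof}

\section{Eternal spacetimes}\label{sec:eternal}

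In this section $M$ is an eternal Vlasov spacetime, $\Sigma$ is a Cauchy-surface and $d=\dist(\Sigma,\cdot)$. We work in $I^+(\Sigma)$. An \emph{arrival direction} at $x$ is the final unit tangent vector of a longest geodesic from $\Sigma$ to $x$. A \emph{ray} is a unit speed geodesic $r:[0,+\infty[\,\to M$ issued from $\Sigma$ with $d(r(t))=t$.

\subsection{A concave time function}

The following argument is in the spirit of Ehrlich and Galloway \cite{EG}.

\begin{lem}\label{lem:busemann}
The spacetime $M$ is future timelike geodesically complete, and the sets $J^+(\Sigma)\cap\{d\leq t\}$ are compact. There is a function $b$ on $I^+(\Sigma)$, concave along all geodesics, such that $b\geq d$ with equality on every ray, and $b(y)-b(x)\geq\dist(x,y)$ whenever $y\in J^+(x)$.
\end{lem}

\begin{proof}
Take points $z_i$ with $t_i=d(z_i)\to+\infty$, and longest geodesics from $\Sigma$ to $z_i$ whose initial points converge. Let $P$ be the set of $x\in I^+(\Sigma)$ such that $t_i-\dist(x,z_i)$ is bounded. It contains the points of the limit normal geodesic close to $\Sigma$. If $x\in P$, then $I^-(x)\cap I^+(\Sigma)\subset P$.

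Let $\gamma$ be a future timelike geodesic with $\gamma(0)\in P$, and choose $a>0$ with $\gamma(-a)\in I^+(\Sigma)$. By Lemma~\ref{lem:comparison}, the function $\dist(\gamma(s),z_i)^2$ is convex as long as it is positive. It is at most $t_i^2$ at $s=-a$ and at least $(t_i-C)^2$ at $s=0$. Hence, for $s\geq0$,
\[
\dist(\gamma(s),z_i)^2\geq(t_i-C)^2-2Ct_is/a
\]
as long as the right-hand side is positive. On any bounded interval of parameters $s\geq0$, $\gamma$ thus stays in one of the compact sets $J^+(\Sigma)\cap J^-(z_i)$. So it is future complete, and the inequality shows that it stays in $P$. By global hyperbolicity, $I^+(x)\subset P$ for every $x\in P$.

It follows that $P$ is open and closed, so $P=I^+(\Sigma)$, and $M$ is future timelike complete. The closed set $J^+(\Sigma)\cap\{d\leq t\}$ lies in the image of $\Sigma\times[0,t]$ under the normal exponential map, so it is compact. Moreover, any sequence of longest geodesics from $\Sigma$ whose lengths tend to infinity subconverges to a ray.

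Let $r$ be a ray. By the above, applied to points of $r$, every $x$ lies in $I^-(r(t))$ for large $t$. Then $t-\dist(x,r(t))$ is non-increasing and at least $d(x)$, so
\[
b_r(x)=\lim_{t\to+\infty}\big(t-\dist(x,r(t))\big)=\lim_{t\to+\infty}\frac{t^2-\dist(x,r(t))^2}{2t}
\]
exists. The second expression and Lemma~\ref{lem:comparison} show that $b_r$ is concave. It equals $d$ on $r$, and $b_r(y)-b_r(x)\geq\dist(x,y)$ for $y\in J^+(x)$. We take $b=\inf_rb_r$.
\end{proof}

Being concave and locally bounded, $b$ is locally Lipschitz. Each supergradient $\xi$ of $b$ satisfies $\xi(p)\geq1$ for all future unit vectors $p$. So $\xi$ is timelike, of norm $|\xi|\geq1$.

\begin{lem}\label{lem:close}
As $d(x)\to+\infty$, we have $b(x)/d(x)\to1$ and $\xi(w)\to1$, uniformly over the supergradients $\xi$ of $b$ and the arrival directions $w$ at $x$.
\end{lem}

\begin{proof}
Let $\gamma_i$ be unit speed longest geodesics from $\Sigma$ to points $x_i$, with $d(x_i)\to+\infty$. We may assume that they converge to a ray, so that $b(\gamma_i(1))\to1$ and $b(\gamma_i(2))\to2$. By concavity, the slope of $b\circ\gamma_i$ after time $2$ is at most $1+o(1)$. Hence $b(x_i)\leq(1+o(1))d(x_i)$ and $\xi(w)\leq1+o(1)$. The reverse inequalities are known.
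\end{proof}

\subsection{Proof of Theorem \ref{theo:volume}}

\begin{proof}
Along a particle $\gamma$, the slope of $b\circ\gamma$ decreases to a limit $\sigma(\gamma)\geq1$. On $\{d\geq1\}$ these slopes are bounded independently of $\gamma$, because the support of $f$ above $\{d=1\}$ is compact. Set
\[
e=\int\sigma\dd\mu-2\pi\chi,\qquad\Pi=\int\Big(\sigma-\frac1\sigma\Big)\dd\mu\geq0 .
\]
Our main task is to prove $\Pi=0$.

\smallskip
\emph{Step 1: an almost convex foliation.} Fix a small $\delta>0$. By Lemma~\ref{lem:close} and dominated convergence, we can choose $t_0$ so large that on $\{b\geq t_0-1\}$ we have
\[
d\geq1,\qquad(1-\delta)b\leq d\leq b,\qquad\xi(w)\leq1+\delta^2,
\]
and that the largest slope $\sigma_0(\gamma)$ of $b\circ\gamma$ in this region satisfies $\int(\sigma_0-\sigma)\dd\mu\leq\delta$. Fix $t_1>t_0+1$ and a small $\eta>0$.

We smooth $b$ near the compact set $\{t_0-1\leq b\leq t_1+1\}$. Take finitely many vector fields which span the tangent bundle there. Let $\beta$ be the average, against a smooth kernel, of $b\circ\phi$, where $\phi$ is the composition of their flows for small times. As the kernel concentrates at $0$, $\beta$ tends to $b$ uniformly. Moreover $\Hess\beta$ is bounded above by a quantity tending to $0$, because $b$ is concave and Lipschitz and $\phi$ tends smoothly to the identity. In particular, all limit values of $\mathrm d\beta$ are supergradients of $b$.

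We can therefore choose $\beta$ so that its level sets $\Sigma_t$, for $t_0\leq t\leq t_1$, are Cauchy-surfaces on which, with $N=1/|\mathrm d\beta|$,
\begin{equation}\label{eq:foliation}
\begin{gathered}
B\geq-\eta,\qquad N=1+O(\delta),\qquad d=(1+O(\delta))t,\\
-\la w,n\ra=1+O(\delta^2),\qquad\int|\nu-\sigma|\dd\mu=O(\delta).
\end{gathered}
\end{equation}
Here $w$ is any arrival direction. We used $B=-N\Hess\beta$ on $T\Sigma_t$ for the first estimate, and $\nu=N\,\mathrm d\beta(\gamma')$ with dominated convergence for the last. The constants in $O(\cdot)$ depend only on $M$ and $\Sigma$. Below, $C_0$ denotes constants which may also depend on $t_0$, but not on $t_1$ or $\eta$, and $o(1)$ refers to $\eta\to0$ with $\delta,t_0,t_1$ fixed.

\smallskip
\emph{Step 2: growth of the total mean curvature.} Let $\HH(t)=\int_{\Sigma_t}H$. Cauchy-surfaces contained in a fixed compact set have bounded area. By \eqref{eq:variation2} and $H\geq-2\eta$, the integral $\int_{t_0}^{t_1}\int_{\Sigma_t}|H|$ is thus bounded independently of $\eta$, and $|\HH(t)|\leq C_0$ for some $t\in[t_0,t_0+1]$. By \eqref{eq:GB} and \eqref{eq:foliation},
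\[
\int_{\Sigma_t}\det B=e+O(\delta),\qquad\int_{\Sigma_t}\Ric(n,n)=\Pi+O(\delta).
\]
The negative part of $\det B$ is at most $\eta(|H|+\eta)$, and $\Ric(n,n)\geq0$. Integrating the second identity of \eqref{eq:variation2} therefore gives
\begin{equation}\label{eq:growth}
|\HH(t)-(2e-\Pi)t|\leq O(\delta t)+C_0+o(1),\qquad t_0\leq t\leq t_1 .
\end{equation}
In particular $\int_{\Sigma_t}|H|$ is bounded independently of $\eta$, and $\int_{\Sigma_t}|\det B|\leq O(1)+o(1)$.

\smallskip
\emph{Step 3: a Minkowski inequality.} Let $\varphi$ be the restriction of $d^2/2$ to $\Sigma_t$. Given $x\in\Sigma_t$, apply Lemma~\ref{lem:comparison}(b) to the initial point $z$ of a longest geodesic from $\Sigma$ to $x$. We get a lower support of $d^2/2$ at $x$ with $\Hess\geq-g$ and gradient $-d(x)\,w$. Thus $\varphi$ is semi-convex, $|\nabla\varphi|=O(\delta t)$ by \eqref{eq:foliation}, and
\[
\Hess_{\Sigma_t}\varphi\geq-1+\theta B,\qquad\theta:=-d\,\la w,n\ra=(1+O(\delta))t .
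\]
This inequality holds almost everywhere, hence in the sense of distributions by semi-convexity.

The tensor $H+\eta-B$ is non-negative, and its divergence is $-J$ by \eqref{eq:constraints}. Pair it with the inequality and integrate by parts. Since $\tr((H-B)B)=2\det B$, we obtain
\[
\int_{\Sigma_t}J(\nabla\varphi)\geq-\int_{\Sigma_t}(H+2\eta)+\int_{\Sigma_t}\theta\,(2\det B+\eta H).
\]
The left-hand side is $O(\delta t)$, because $\int_{\Sigma_t}|J|\leq\int\nu\dd\mu=O(1)$. With the bounds of Step 2, this yields
\begin{equation}\label{eq:minkowski}
\HH(t)\geq2et-O(\delta t)-o(1).
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Compare \eqref{eq:growth} and \eqref{eq:minkowski} at $t=t_1$ and divide by $t_1$. Let $\eta\to0$, then $t_1\to+\infty$, then $\delta\to0$. We find $\Pi\leq0$. Hence $\sigma=1$ almost everywhere and $e=m-2\pi\chi$. With Lemma~\ref{lem:close}, this gives $d(\gamma(s))/s\to1$ for almost every particle. Since $\HH\geq-o(1)$, the same limits in \eqref{eq:growth} give $e\geq0$.

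By \eqref{eq:variation2} and \eqref{eq:growth}, $\Area(\Sigma_t)$ differs from $et^2$ by at most $O(\delta t^2)+C_0t+o(1)$. We integrate once more, with the lapse $N$, and let $\eta\to0$:
\[
\big|\Vol\{t_0\leq b\leq t_1\}-et_1^3/3\big|\leq O(\delta t_1^3)+C_0t_1^2 .
\]
As $\delta$ is arbitrary and $b/d\to1$, the volume formula follows. Completeness was proved in Lemma~\ref{lem:busemann}.
\end{proof}

\begin{remark}
The proof also applies to a gas of massless particles whose momenta lie, above each compact set, in a compact subset of the light cones minus their vertices. Then $\sigma\geq0$, and $\nu-1/\nu$ is replaced by $\nu$ in \eqref{eq:GB}, so that $\Pi=\int\sigma\dd\mu$. The conclusions $\Pi=0$ and $e\geq0$ give $\chi\leq0$. Thus every spherical universe filled with such a gas has a finite lifetime, as suggested by the examples of \cite{F4}.
\end{remark}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

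It remains to produce a first K-surface. We do so by deforming the initial data.

\begin{prop}\label{prop:path}
Let $(\D_s)_{s\in[0,1]}$ be a continuous path of initial data whose masses are positive and at least $2\pi\chi$. If the maximal development of one of them contains a K-surface, then so do all the others.
\end{prop}

\begin{proof}
The set of parameters for which there is a K-surface is open, by Cauchy stability and Lemma~\ref{lem:K}. Let $s_j\to s$ be a sequence in this set. By Corollary~\ref{cor:leaf}, the development of $\D_{s_j}$ contains a K-surface $S_j\subset I^+(\Sigma)$ with $\min_\Sigma\dist(\cdot,S_j)=1$. So \eqref{eq:hyp} holds, and Proposition~\ref{prop:compact} gives a K-surface in the development of $\D_s$. The set is thus also closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
(iii)$\Rightarrow$(iv). Let $(g_0,B,f_0)$ be the data induced on a Cauchy-surface with $H\geq0$. Fix a smooth, compactly supported, non-negative radial function $F$ of $v$ with $\int F\nu\dd v=1$. Adding $aF$ to $f_0$, for a function $a\geq0$ on the surface, adds $a$ to $\rho$ and leaves $J$ unchanged. Hence
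\[
\big(g_0,\ B+\lambda,\ f_0+(\lambda H+\lambda^2)F\big),\qquad0\leq\lambda\leq\lambda_0,
\]
is a path of initial data, of mass at least $m$. We continue it, with $s$ decreasing from $1$ to $0$, by
\[
\big(g_0,\ sB+\lambda_0,\ sf_0+a_sF\big),\qquad a_s=\lambda_0^2+s\lambda_0H+s^2\det B+K-s\rho ,
\]
where $H,K,\rho$ are those of the original data. The constraints \eqref{eq:constraints} hold, and $a_s\geq\lambda_0^2-C$ with $C$ independent of $\lambda_0$. For $\lambda_0$ large, these are therefore initial data of mass at least $m$. At $s=0$ the shape operator is $\lambda_0$ times the identity, so the initial surface is a K-surface. By Proposition~\ref{prop:path}, $M$ contains a K-surface.

\smallskip
(iv)$\Rightarrow$(ii) is part of Theorem~\ref{theo:K}, and (ii)$\Rightarrow$(i) is clear.

\smallskip
(i)$\Rightarrow$(iii). By Theorem~\ref{theo:volume}, $m\geq2\pi\chi$ and $M$ is future timelike complete. We use the following Theorem of Galloway and Ling \cite{GL}: a 4-dimensional spacetime with compact Cauchy-surfaces, which is future timelike geodesically complete and satisfies $\la R(X,p)p,X\ra\geq0$ for all timelike $p$ and all $X$, contains a Cauchy-surface of constant mean curvature.

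By \eqref{eq:tidal}, it applies to the product of $M$ with a circle. On the resulting hypersurface, the normal component $\zeta$ of the Killing field of the circle solves the Jacobi equation $\Delta\zeta=(|B|^2+\Ric(n,n))\zeta$. The potential is non-negative, and it is positive where there is matter. As $m>0$, we get $\zeta=0$. The hypersurface is thus the product of the circle with a Cauchy-surface of $M$ of constant mean curvature $H$. Since $M$ is eternal, Hawking's Theorem gives $H\geq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In case (a), condition (iii) holds, hence so do (ii) and (iv). A K-surface has $H>0$, so Hawking's Theorem bounds the length of past timelike curves. In case (b), Theorem~\ref{theo:volume} shows that neither the development nor its time reverse is eternal.
\end{proof}

\end{document}
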